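\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\PSL{\mathrm{PSL}}
\def\Z{\mathbb{Z}}
\def\H{{\bf H}^3}

\title{A short proof that a hyperbolic 2-bridge knot is alone in its commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Reid and Walsh that no other knot complement is commensurable with a hyperbolic 2-bridge knot complement. One congruence modulo 2 excludes hidden symmetries. The remaining question is reduced to whether an explicit word is primitive in the free group of rank two.
\end{abstract}

\section{Introduction}

Two 3-manifolds are called {\it commensurable} when some finite cover of one is homeomorphic to a finite cover of the other. The purpose of this paper is to give a simpler proof of the following result of Reid and Walsh \cite{RW}.

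\begin{theorem}\label{main}
Let $K\subset S^3$ be a hyperbolic 2-bridge knot, and let $K'\subset S^3$ be a knot whose complement is commensurable with $S^3\setminus K$. Then a homeomorphism of $S^3$ carries $K'$ to $K$.
\end{theorem}

The proof in \cite{RW} has two steps, and we keep this plan. The first step shows that $K$, if non-arithmetic, has no hidden symmetries. Reid and Walsh use Riley's theorem that the polynomial of parabolic representations is square-free modulo 2, the splitting of 2 in the trace field, and a count of cusps for each type of subgroup of $\PSL(2,\mathbb{F}_{4^s})$. A later proof by Millichap and Worden \cite{MW}, which also covers links, analyzes the canonical triangulation. We take from \cite{RW} the idea of working modulo 2, but need only evaluate an invariant quadratic form on two vectors (\S\ref{hidden}).

The second step shows that the commensurator contains no other knot group. In \cite{RW} this rests on Takahashi's theorem on cyclic surgeries, the work of Gonz\'alez-Acu\~na and Whitten on coverings of knot complements, and Milnor's list of finite 3-manifold groups. We use none of these. We remove the axis of a periodic symmetry, as Boileau, Boyer, Cebanu and Walsh do in \cite{BBCW}, and are left with a Dehn filling of a 2-bridge link whose fundamental group is $\Z$. That such a filling is trivial follows from Ichihara's classification \cite{Ic}, which uses the Floyd--Hatcher description of essential surfaces and Gabai's theorem on knots in solid tori. Here it is read off from the relator.

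Besides standard facts about hyperbolic manifolds and 2-bridge links, we quote Margulis's theorem, Reid's theorem on arithmetic knots, the Smith conjecture and the symmetry groups of 2-bridge knots, all of which \cite{RW} also quotes, and two classical facts about free groups. They are stated in \S\ref{prelim}.

\section{Preliminaries}\label{prelim}

Elements of $\PSL(2,\mathbb{C})$ will be written as matrices, up to sign.

\subsection{Commensurators}

Let $\H/\Gamma$ be a knot complement in $S^3$, with $\infty$ a parabolic fixed point of $\Gamma$. By Reid \cite{Re}, $\Gamma$ is arithmetic only when the knot is the figure-eight. Suppose that $\Gamma$ is non-arithmetic. By Margulis \cite{Ma}, its commensurator $C$ in $\PSL(2,\mathbb{C})$ is discrete, and so contains every group commensurable with $\Gamma$ as a subgroup of finite index. The knot has {\it hidden symmetries} if $\Gamma$ is not normal in $C$.

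Let $B$ be the stabilizer of $\infty$ in $C$. Its elements have the form $z\mapsto\eta z+t$. The multipliers $\eta$ preserve the lattice of translations in $B$, so they form a cyclic group $U$ of order $1,2,3,4$ or $6$. The next lemma is essentially one direction of \cite[Proposition 9.1]{NR}.

\begin{lemma}\label{normal}
Let $\Delta<C$ be the group of a hyperbolic knot complement, and let $d\in\Delta$ be a meridian fixing $\infty$.

\noindent(i) $C=\Delta B$.

\noindent(ii) If $U\subset\{\pm1\}$, then each power of $d$ has the same normal closure in $\Delta$ as in $C$. In particular, $\Delta$ is the normal closure of $d$ in $C$.
\end{lemma}

\begin{proof}
The groups $\Delta$ and $C$ have the same parabolic fixed points, and $\Delta$ is transitive on them. This gives (i). If $U\subset\{\pm1\}$, then $B$ conjugates $d$ to $d^{\pm1}$. By (i), every $C$-conjugate of $d^n$ is then a $\Delta$-conjugate of $d^{\pm n}$. Finally, a meridian normally generates a knot group.
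\end{proof}

\subsection{2-bridge knots and links}\label{bridge}

We use the model in \cite[\S\S2--3]{LeS}. Let $S$ be the quotient of $\mathbb{R}^2$ by the group generated by the half-turns about the points of $\Z^2$. It is a sphere with four marked points. Let $0<\beta<\alpha$ be coprime, with $\beta$ odd. The lines through lattice points in the direction $(0,1)$ project to two arcs in $S$, and so do those in the direction $(\alpha,\beta)$. Regard $S$ as dividing $S^3$ into an upper and a lower ball. Pushing the first pair of arcs into the upper ball and the second pair into the lower ball gives the 2-bridge link $K(\alpha,\beta)$.

Let $x$ be a meridian of the upper arc through the origin, and $h$ a meridian of the other upper arc. The segment from $(0,0)$ to $(\alpha,\beta)$ passes under the upper arcs $\alpha-1$ times, and these crossings spell the word
\[
w=w(h,x)=h^{\epsilon_1}x^{\epsilon_2}h^{\epsilon_3}\cdots,
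\qquad \epsilon_j=(-1)^{\lfloor j\beta/\alpha\rfloor}\quad(1\le j\le\alpha-1).
\]
The group of the link is
\[
\langle h,x\mid xw=wh\rangle\ \ (\alpha\text{ odd}),\qquad
\langle h,x\mid xw=wx\rangle\ \ (\alpha\text{ even});
\]
see \cite[Lemma 3.1 and the remark after it]{LeS}. When $\alpha$ is even there are two components. Then $w$ records all the undercrossings of the component through the origin, so $x$ and $w$ are a basis of its peripheral subgroup.

\medskip
\noindent{\bf Notation:} From now on $K$ is a hyperbolic 2-bridge knot. Up to mirror image, $K=K(p,q)$ with $p$ and $q$ odd, and $3\le q\le p-2$ since $K$ is not a torus knot. We write $S^3\setminus K=\H/\Gamma$, and conjugate $\Gamma$ so that the generators $h$ and $x$ become, respectively,
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]

\subsection{Symmetries}

The translations by $\Z^2$ induce an action of $V=(\Z/2\Z)^2$ on $S$. This extends to $(S^3,K)$, acting on each ball by the half-turns about three perpendicular axes. One of these axes contains a segment joining the midpoints of the two arcs, called the upper or lower {\it tunnel}.

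The translation $(0,1)$ reverses each upper arc and $(1,1)$ reverses each lower arc, so both act by $-1$ on $H_1(S^3\setminus K)$. Their product $\sigma$, induced by $(1,0)$, acts trivially on $H_1(S^3\setminus K)$. In each ball it exchanges the two arcs by a half-turn about an axis parallel to them. In particular $\sigma$ acts freely on $K$.

The symmetry groups of 2-bridge knots are classical; see \cite{Sa}, and \cite[Proposition 4.1 and the discussion after it]{ALSS} for the form used here.

\begin{theorem}\label{symm}
The hyperbolic metric on $S^3\setminus K$ can be chosen so that $V$ acts by isometries. If $\tau$ is an orientation-preserving isometry not in $V$, then $q^2\equiv1\pmod p$ and $\tau$ exchanges the upper and lower tunnels.
\end{theorem}

We fix such a metric. Let $\bar K$ and $\bar A$ be the images of $K$ and of the axis of $\sigma$ in $S^3/\sigma$. The following is well known.

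\begin{lemma}\label{quotient}
$S^3/\sigma$ is a 3-sphere, and $\bar K\cup\bar A$ is the link $K(2p,q)$, with $\bar K$ the component through the origin.
\end{lemma}

\begin{proof}
The sphere $S/\sigma$ is the quotient of $\mathbb{R}^2$ by the half-turns about the points of $\frac12\Z\times\Z$. Each ball projects to a ball, in which the images of the arcs and of the axis form a trivial two-string tangle. Its strings are parallel to the images of the lines through $(0,0)$ and $(\frac12,0)$ in the direction belonging to that ball. Doubling the first coordinate turns the lattice into $\Z^2$ and the two directions into $(0,1)$ and $(2p,q)$.
\end{proof}

We shall also use the solution of the Smith conjecture \cite{MB}: the fixed set of a non-trivial orientation-preserving diffeomorphism of $S^3$ of finite order is empty or an unknotted circle.

\subsection{Primitive words}

An element of a free group is {\it primitive} if it belongs to a basis. Part (i) below is due to Whitehead (see \cite[Proposition II.5.10]{LS}), and part (ii) to Nielsen \cite{Ni} (see also \cite{CMZ}).

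\begin{theorem}\label{free}
Let $r$ be a cyclically reduced word in the free group on $h$ and $t$.

\noindent(i) If $\langle h,t\mid r\rangle\cong\Z$, then $r$ is primitive.

\noindent(ii) If $r$ is primitive, then it does not contain both $h$ and $h^{-1}$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

The two steps described in the introduction are as follows.

\begin{theorem}\label{nohidden}
If $\Gamma$ is non-arithmetic, then $U\subset\{\pm1\}$. In particular $K$ has no hidden symmetries.
\end{theorem}

\begin{theorem}\label{unique}
Suppose that $\Gamma$ is non-arithmetic and that $S^3\setminus K'=\H/\Gamma'$ with $\Gamma'$ of finite index in $C$. Let $\mu\in\Gamma'$ be a meridian of $K'$ fixing $\infty$. Then $\mu=a^{\pm1}$ and $\Gamma'=\Gamma$.
\end{theorem}

To deduce Theorem \ref{main}, note that $S^3\setminus K'$ has a finite cover which is hyperbolic of finite volume. So $K'$ is not trivial, a torus knot or a satellite, and is therefore hyperbolic. By Mostow--Prasad rigidity we may take its group $\Gamma'$ to be commensurable with $\Gamma$. If these groups are arithmetic, both knots are the figure-eight by Reid's theorem. Otherwise Theorem \ref{unique} gives an isometry of the complements taking meridian to meridian, and this extends over $S^3$.

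Theorem \ref{nohidden} is proved in \S\ref{hidden}, independently of this section. We assume it for now, so that Lemma \ref{normal}(ii) applies to both $\Gamma$ and $\Gamma'$, and prove Theorem \ref{unique}. We start with the special case of \cite{Ic} that we need.

\begin{proposition}\label{filling}
If Dehn filling of $S^3\setminus(\bar K\cup\bar A)$ along a slope on $\bar K$ gives a manifold with fundamental group $\Z$, then the slope is the meridian of $\bar K$.
\end{proposition}

\begin{proof}
By Lemma \ref{quotient} we may use the presentation of \S\ref{bridge} with $(\alpha,\beta)=(2p,q)$. A non-meridional slope is $x^nw^k$, with $n,k$ coprime and $k\neq0$. Let $t$ be the core of the filling torus, oriented so that $x=t^k$ and $w=t^{-n}$. These two relations imply $xw=wx$. Eliminating $x$, we find that the filled manifold has fundamental group
\[
\langle h,t\mid w(h,t^k)\,t^n\rangle .
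\]
The relator is cyclically reduced, because $k\ne0$ and $w$ begins and ends with $h^{+1}$ (as $q$ is odd). The exponents of $h$ in it are $(-1)^{\lfloor jq/2p\rfloor}$ for $j=1,3,\dots,2p-1$. For these $j$, the numbers $jq/2p$ start below $1$, increase in steps of $q/p<1$, and end above $q-1\ge2$. One of them therefore lies in $[1,2)$, and $h^{-1}$ occurs as well as $h$. By Theorem \ref{free} the group is not $\Z$.
\end{proof}

Let $G<C$ be the group generated by $\Gamma$ and the lifts of $\sigma$, so that $\H/G=(S^3\setminus K)/\sigma$.

\begin{lemma}\label{inG}
$\Gamma'$ is a normal subgroup of $G$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is normal in $C$, the translation $\mu$ induces an isometry $\tau$ of $S^3\setminus K$, which extends over $S^3$. We claim that $\tau\in V$. Suppose not, so that Theorem \ref{symm} applies.

The double cover $\Sigma$ of $S^3$ branched over $K$ is the union of two solid tori with meridians $(0,1)$ and $(p,q)$. The first coordinate identifies $\pi_1(\Sigma)=\Z^2/\langle(0,1),(p,q)\rangle$ with $\Z/p\Z$. The cores of the solid tori are the preimages of the tunnels, and represent $1$ and $q^{-1}$. A lift of $\tau$ exchanges the cores, and so multiplies $\Z/p\Z$ by $s=\pm q^{-1}$. Here $s^2\equiv1$ and $s\not\equiv-1\pmod p$. Hence the odd number $m=\gcd(p,s-1)$ is at least 3.

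The group $\Gamma/\langle\!\langle a^2\rangle\!\rangle$ is dihedral, with rotation subgroup $\pi_1(\Sigma)$. By Lemma \ref{normal}(ii), $C$ acts on it by conjugation, and hence on its dihedral quotient $D$ of order $2m$. Taking the lift above to be the one induced by $\mu$, we see that $\mu$ fixes the rotations in $D$. It also commutes with $a$. So $\mu$ acts trivially on $D$, and so does its normal closure $\Gamma'$. The group $B$ conjugates $a$ to $a^{\pm1}$, so it fixes the image of $a$ in $D$. Thus $C=\Gamma'B$ fixes this image. In particular $\Gamma$ does, which is absurd because a reflection is not central in $D$. This proves the claim.

As $\mu$ commutes with $a$, the isometry $\tau$ acts trivially on $H_1(S^3\setminus K)$. So $\tau$ is $1$ or $\sigma$, that is, $\mu\in G$. Since $C=\Gamma B$, the $\Gamma$-conjugates of $\mu$ generate its normal closure in $C$, which is $\Gamma'$. The lemma follows.
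\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Since $G$ acts trivially on $H_1(\Gamma)$, none of its elements conjugates $a$ to $a^{-1}$. So $L=G\cap B$ consists of translations. Lemmas \ref{normal}(i) and \ref{inG} give $G=\Gamma'L$. Thus $F=G/\Gamma'$ is a finite abelian group of isometries of $S^3\setminus K'$, acting on the cusp by translations. The action extends smoothly to $S^3$, by rotations of the two factors of a tubular neighborhood $D^2\times K'$. An element fixing a point of $K'$ fixes all of $K'$, which is knotted. By the Smith conjecture, $F$ acts freely on $K'$.

The orbifold $(S^3\setminus K')/F=\H/G$ has underlying space $S^3\setminus\bar K$, and its singular set is the circle $\bar A$, of order 2. Let $A'$ be the preimage of $\bar A$ in $S^3\setminus K'$, a non-empty closed 1-manifold. Since $\bar A$ is connected, the stabilizers in $F$ of the points of $A'$ are conjugate. Since $F$ is abelian, they are equal. So one involution fixes all of $A'$, and by the Smith conjecture $A'$ is an unknotted circle.

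Hence $F$ acts freely on the open solid torus $S^3\setminus A'$. The quotient $W$ is an aspherical manifold, so $\pi_1(W)$ is torsion-free. It contains $\Z$ with finite index, and therefore $\pi_1(W)\cong\Z$.

Because $F$ acts freely on $K'$, the meridian discs of $D^2\times K'$ embed in $W$. So $W$ is obtained from $S^3\setminus(\bar K\cup\bar A)$ by filling $\bar K$ along $\mu\in L$. By Proposition \ref{filling}, $\mu$ is a meridian of $\bar K$. So is $a$, because $\sigma$ acts freely on $K$. Thus $\mu=a^{\pm1}$, and Lemma \ref{normal}(ii) gives $\Gamma'=\Gamma$.
\end{proof}

\section{Hidden symmetries and a quadratic form}\label{hidden}

It remains to prove Theorem \ref{nohidden}. The entries of $\Gamma$ lie in the ring $R=\Z[y]$. Let $w$ now denote the matrix $w(a,b)$, for $(\alpha,\beta)=(p,q)$. The relation $bw=wa$ gives $w(\infty)=0$. So the first column of $w$ is $(0,c)$, and $c$ is a unit of $R$ since $\det w=1$.

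We recall from Riley \cite{Ri} why $y$ is an algebraic integer. The matrix $w$ is a product of $(p-1)/2$ factors
\[
a^{\epsilon}b^{\delta}=\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix}
+y\begin{pmatrix}\epsilon\delta&0\\ \delta&0\end{pmatrix},\qquad \epsilon,\delta\in\{\pm1\}.
\]
Its upper left entry, which vanishes, is therefore an integer polynomial in $y$ with leading term $\pm y^{(p-1)/2}$.

\begin{lemma}\label{form}
Let $Q(u,v)=yu^2+yuv+v^2$. If $(u,v)$ is the first column of an element of $\Gamma$, then $Q(u,v)\equiv y\pmod{2R}$.
\end{lemma}

\begin{proof}
We have $Q(1,0)=y$, and both $a$ and $b$ preserve $Q$ modulo $2R$:
\begin{align*}
Q(u+v,v)&=Q(u,v)+2yv(u+v),\\
Q(u,yu+v)&=Q(u,v)+2yu(yu+v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{nohidden}]
Suppose that $U\not\subset\{\pm1\}$. Then $U$ contains $\zeta=i$ or $\zeta=\omega=e^{2\pi i/3}$, and $U\subset\Z[\zeta]$. The translation $T:z\mapsto z+\zeta$ is conjugate to $a$ by an element of $B$, so $Tw\in C$. By Lemma \ref{normal}(i) there is an element
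\[
e=\begin{pmatrix}\lambda&*\\0&\lambda^{-1}\end{pmatrix}\in B
\qquad\text{with}\qquad Twe\in\Gamma .
\]
Here $\lambda^2\in U$. The first column of $Twe$ is $(\zeta v,v)$, where $v=\lambda c$, so $v$ and $\zeta v$ lie in $R$. Since $v^{24}=c^{24}$, the element $v$ is a unit of $R$. Hence $\Z[\zeta]\subset R$.

Lemma \ref{form} gives $Q(\zeta v,v)\equiv Q(0,c)\pmod{2R}$. Dividing by $v^2$ and writing $\eta=\lambda^{-2}\in U$, we obtain
\[
(\zeta^2+\zeta)\,y\equiv\eta-1\pmod{2R}.
\]
If $\zeta=\omega$, then $\zeta^2+\zeta=-1$, and so $y\in\Z[\omega]+2R$. If $\zeta=i$, then $\zeta^2+\zeta=i-1$ divides both $\eta-1$ and $2$ in $\Z[i]$, and so $y\in\Z[i]+(1+i)R$. Since $y$ generates the ring $R$, in either case
\[
R=\Z[\zeta]+\nu R
\]
for a non-zero non-unit $\nu$ of $\Z[\zeta]$.

As $y$ is an algebraic integer and $\Z[\zeta]$ is a principal ideal domain, $R$ is a free $\Z[\zeta]$-module of some finite rank $n$. We have just shown that the non-zero finite ring $\Z[\zeta]/(\nu)$ maps onto $R/\nu R\cong(\Z[\zeta]/(\nu))^n$. So $n=1$, and $y$ is an algebraic integer of $\mathbb{Q}(\zeta)$, that is, $y\in\Z[\zeta]$. Then $\Gamma$ is a subgroup of the Bianchi group $\PSL(2,\Z[\zeta])$, of finite index because it has finite co-volume. Thus $\Gamma$ is arithmetic, a contradiction.

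Hence $U\subset\{\pm1\}$, and $\Gamma$ is normal in $C$ by Lemma \ref{normal}(ii).
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
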